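\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F_2}
\newcommand{\Z}{\mathbb Z}
\newcommand{\VR}{\mathrm{VR}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\coll}{\operatorname{C}}
\newcommand{\ly}{\operatorname{L}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title[Shukla's conjecture and the top homology]
{Vietoris--Rips complexes of hypercubes:\\ Shukla's conjecture and the top homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Shukla's conjecture that the Vietoris--Rips complex of the
$n$-cube at scale $r$ has collapsibility number $2^r$ for all $n>r$,
and we extend it to every alphabet. We then determine the homology in
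the top degree $2^r-1$, for every $r\ge3$ and every subset of the cube.
It is freely generated by the $(r+1)$-dimensional subcubes in the subset
and, when $r$ is even, by the halved $(r+2)$-dimensional subcubes in it.
For the whole cube its rank is $2^{n-r-1}\binom n{r+1}$ for odd $r$ and
$2^{n-r-1}\binom{n+1}{r+2}$ for even $r$.
\end{abstract}
\maketitle

\section{Introduction}

For words $x,y$ of length $n$, let $D(x,y)$ be the set of coordinates in
which they differ, and let $d(x,y)=|D(x,y)|$. For a finite set $Y$ of
words, $\VR(Y;r)$ is the complex of subsets of $Y$ of diameter at most
$r$. Write $Q_n=\F^n$.

The \emph{collapsibility number} $\coll(X)$ is the least $k$ such that
$X$ can be reduced to the void complex by repeatedly removing a face of
size at most $k$ that lies in a unique maximal face, together with all
faces containing it. The \emph{Leray number} $\ly(X)$ over a field is the
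least $k$ such that no induced subcomplex has reduced homology in a
degree $\ge k$. It is known \cite{We,BC,Le} that
\begin{equation}\label{eq:chain}
 \ly(X)\le\coll(X)\le\theta(X)\le d'(X),
\end{equation}
where $\theta$ is the invariant of B{\i}y{\i}ko\u{g}lu and Civan and $d'$
is that of Lew, recalled in Section~\ref{sec:alg}. We use nothing about
$\theta$ except \eqref{eq:chain}.

\subsection*{Previous results}
Shukla \cite{Sh} conjectured that $\coll(\VR(Q_n;r))=2^r$ for all
$n>r\ge1$, and proved this for $r\le3$ and for $n=r+1$. Selvaraja
\cite{Se} proved it for $n=r+2$. The best general upper bound independent
of $n$ is $2^{r+1}-4$ for $r\ge2$, which \cite{Se} derives from a skew
set-pair theorem of Gao and Zhao \cite{GZ}. Selvaraja also conjectured
that $\theta$ and $d'$ equal $2^r$. Adamaszek and Adams
\cite[Question~9]{AA} had asked whether $\VR(Q_n;r)$ collapses to
dimension $2^r-1$.

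Adams and Virk \cite{AV} proved that $H_{2^r-1}(\VR(Q_n;r))$ has rank at
least $2^{n-r-1}\binom n{r+1}$ for $r\ge2$. They improved this for $r=4$
using a machine computation by Feng for $(n,r)=(6,4)$. Apart from such
computations, the rank was known only for $r\le3$ \cite{AA,Fe} and for
$n=r+1$. See \cite{BEG,GMW} for recent work.

\subsection*{New results}

\begin{mainthm}\label{thmA}
Let $r\ge1$, let $A$ be any alphabet, and let $Y\subseteq A^n$ be finite
and nonempty. Then $X=\VR(Y;r)$ satisfies
\[
 \ly(X)\le\coll(X)\le\theta(X)\le d'(X)\le2^r,
\]
and $X$ collapses onto a subcomplex of dimension at most $2^r-1$. All
four invariants equal $2^r$ if $Y=A^n$, $|A|\ge2$ and $n>r$.
\end{mainthm}

This proves Shukla's conjecture and both of Selvaraja's conjectures, and
it answers the question of Adamaszek and Adams.

A \emph{block} of $Q_n$ at scale $r$ is either
\begin{itemize}
\item an $(r+1)$-dimensional coordinate subcube, or,
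\item only when $r$ is even, the set of points of one weight parity in an
$(r+2)$-dimensional coordinate subcube.
\end{itemize}
A block $Q$ has $2^{r+1}$ points, and each is at distance greater than
$r$ from exactly one other. So $\VR(Q;r)$ is the boundary of a
cross-polytope, a sphere of dimension $2^r-1$. Let $[Q]$ be a fundamental
class of this sphere.

\begin{mainthm}\label{thmB}
Let $n>r\ge3$. For every $Y\subseteq Q_n$ and every abelian group $G$,
\[
 H_{2^r-1}(\VR(Y;r);G)=\bigoplus_{\text{blocks }Q\subseteq Y}G\cdot[Q],
\]
with each summand isomorphic to $G$. In particular,
$H_{2^r-1}(\VR(Q_n;r);\Z)$ is free of rank
\[
 b(n,r)=\begin{cases}
 2^{n-r-1}\binom n{r+1}&\text{if $r$ is odd},\\[2pt]
 2^{n-r-1}\binom{n+1}{r+2}&\text{if $r$ is even}.
 \end{cases}
\]
\end{mainthm}

The hypothesis $r\ge3$ is necessary. For example, $\VR(Q_4;2)$ has ten
blocks but third Betti number nine \cite{AA}. For $r\ge3$, the two
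theorems have the following consequences.
\begin{enumerate}
\item For $Y\subseteq Q_n$, we have $\ly(\VR(Y;r))=2^r$ if and only if
$Y$ contains a block.
\item $H_{2^r-2}(\VR(Y;r);\Z)$ is torsion-free, by universal coefficients.
\item Over every field, the Stanley--Reisner ring of $\VR(Q_n;r)$ has
regularity $2^r$. By Hochster's formula, the last row of its Betti table is
\[
 \beta_{i,\,i+2^r}=b(n,r)\binom{2^n-2^{r+1}}{i-2^r}.
\]
\end{enumerate}
Both theorems also apply to finite subsets of $(\Z^k,\ell^1)$ and of
Cartesian products of trees, since these embed isometrically in
hypercubes. Finally, Section~\ref{sec:cochord} shows that the co-chordal
covers used in \cite{Se} cannot give any bound independent of $n$.

\subsection*{Method and credit}
We represent words by vectors in a bilinear space of dimension $2^{r+1}$,
so that distance at most $r$ becomes orthogonality. This representation
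implies the Gao--Zhao theorem, and I claim no priority for it. I know
\cite{GZ} through its statement in \cite{Se}, and recall that its proof
also works in characteristic two. Theorem~\ref{thmA} can alternatively be
obtained by combining their theorem with the doubling argument in Lew's
proof of \cite[Theorem~1.3]{Le}.

The main work is to show that the blocks generate the top homology. This
uses the relation between the representations at scales $r$ and $r-1$.
Halved cubes appear as extremal set-pair systems in \cite{AJS}. Detecting
cross-polytopes by maximal faces is the method of \cite{AV}.
Lemma~\ref{lem:flags}(b) adapts the standard fact that a nonzero top cycle
in a spherical building contains a chamber opposite to any given chamber.

\subsection*{Conventions}
Put $m=2^r$. Two points are \emph{$s$-close} if their distance is at most
$s$. \emph{Close} means $r$-close, and \emph{far} means not close. A point
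is $s$-close to a set if it is $s$-close to all its points. We write
$\sigma-v$ and $\sigma+w$ for removing an element from a set and adding
one. A \emph{witness} for a point $v$ of a face $\sigma$ is a point that
is far from $v$ and close to $\sigma-v$. The unit vectors are $e_j$, and
$e_J=\sum_{j\in J}e_j$.

\section{The representation and the proof of Theorem~\ref{thmA}}
\label{sec:alg}

Identify the letters in use with elements of a finite field $\mathbb F$ of
characteristic two. Take independent indeterminates $t_j$ and $a_{ji}$,
for $j\in[n]$ and $i\in[r]$. Put $K_0=\mathbb F(a_{ji})$, $K=K_0(t_j)$, and
\[
 R=K[z_0,\dots,z_r]/(z_0^2,\dots,z_r^2),\qquad
 a_j=\sum_{i=1}^ra_{ji}z_i,\qquad u_j=a_j+t_jz_0 .
\]
The commutative algebra $R$ has dimension $2m$, and every linear form in
it has square zero. Let $B(f,f')$ be the coefficient of $z_0\cdots z_r$ in
$ff'$. This symmetric bilinear form is nondegenerate, since it pairs
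complementary monomials. So a totally isotropic subspace has dimension at
most $m$. We call it a \emph{Lagrangian} if its dimension is $m$. Define
\[
 g(x)=\prod_{j=1}^n(1+x_ju_j).
\]

\begin{lemma}\label{lem:rep}
$B(g(x),g(y))=0$ if and only if $x$ and $y$ are close.
\end{lemma}

\begin{proof}
Since $u_j^2=0$, we have $g(x)g(y)=g(x+y)$. Permanents equal determinants
in characteristic two, so
\[
 B(g(x),g(y))=\sum_{J\subseteq D(x,y),\ |J|=r+1}
 \det(u_j:j\in J)\prod_{j\in J}(x_j+y_j).
\]
The summands are nonzero polynomials with no monomial in common. Hence the
sum vanishes exactly when it is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By \cite[Proposition~3.2]{Le}, $d'(X)$ is the largest $k$ for which there
are pairwise close points $v_1,\dots,v_k\in Y$ and points
$w_1,\dots,w_k\in Y$ such that $w_i$ is far from $v_i$ and close to
$v_1,\dots,v_{i-1}$. The matrix $B(g(v_i),g(w_j))$ is then triangular with
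nonzero diagonal. So the $g(v_i)$ are linearly independent. They span a
totally isotropic subspace, and therefore $k\le m$. Now apply
\eqref{eq:chain}. If $Y=A^n$ with $|A|\ge2$ and $n>r$, a binary
$(r+1)$-subcube induces an $(m-1)$-sphere, so $\ly(X)\ge m$.

A sequence of collapses showing $\coll(X)\le m$ partitions the faces into
intervals $[\sigma_i,\tau_i]$ with $|\sigma_i|\le m$. When
$\sigma_i\ne\tau_i$, choose $p_i\in\tau_i\setminus\sigma_i$, and match
$\rho$ with $\rho+p_i$ for all $\rho\in[\sigma_i,\tau_i-p_i]$ with
$|\rho|\ge m$. This matching is acyclic on each interval. It is acyclic on
$X$ because passing to a subface never decreases $i$. The unmatched faces
are all the faces of size less than $m$ and some of size $m$. They form a
subcomplex, so $X$ collapses onto it \cite{Fo}.
\end{proof}

\section{Top cycles as sums of flags}

In Sections 3--7, let $n>r\ge3$, $\mathbb F=\F$ and $\Delta=\VR(Q_n;r)$.
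For a face $\sigma$, let $\spn\sigma$ be the span of $g(\sigma)$. The
\emph{points of} a subspace $V$ are the $x\in Q_n$ with $g(x)\in V$. If
$V$ is totally isotropic, they form a face.

Let $\mathcal P_Y$ be the poset of the subspaces $\spn\sigma$, where
$\sigma$ is a nonempty face of $\VR(Y;r)$. For $V\in\mathcal P_Y$, there
is a largest face of $\VR(Y;r)$ whose span lies in $V$. By Quillen's fibre
lemma \cite{Qu}, the map $\sigma\mapsto\spn\sigma$ is therefore a homotopy
equivalence of order complexes. The order complex of $\mathcal P_Y$ has
dimension at most $m-1$, so $H_{m-1}(\VR(Y;r);G)$ is its group of
$(m-1)$-cycles. In particular,
\begin{equation}\label{eq:inj}
 H_{m-1}(\VR(Y;r);G)\longrightarrow H_{m-1}(\Delta;G)
 \quad\text{is injective.}
\end{equation}

Fix a nonzero class $\gamma\in H_{m-1}(\Delta;G)$. It is a unique
combination of flags $0=V_0\subset V_1\subset\dots\subset V_m$, with
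$\dim V_i=i$ and each $V_i$ spanned by a face. A flag \emph{occurs} if its
coefficient is nonzero. A subspace occurs if it belongs to an occurring
flag, and a face $\sigma$ occurs if $\spn\sigma$ does. The cycle condition
gives the \emph{exchange property}: for each occurring flag and each
$1\le i\le m$, another occurring flag differs from it only in $V_i$.

\begin{lemma}\label{lem:flags}
Let $V$ be an occurring subspace.
\begin{enumerate}
\item[(a)] If $0\ne f\in V$, then some hyperplane of $V$ not containing
$f$ occurs.
\item[(b)] If $\Lambda\subset R$ is totally isotropic, then some
Lagrangian $L\supseteq V$ with $L\cap\Lambda=V\cap\Lambda$ occurs.
\item[(c)] If the vectors $g(x)$, for $x$ a point of $V$, are independent,
then every set of points of $V$ occurs.
\item[(d)] Suppose $V=\spn{\sigma-v}$, where $\sigma\ni v$ is a face with
$m$ points and $g(\sigma)$ is independent. Then $v$ has a witness $w$ such
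that $\sigma-v+w$ occurs.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j=\dim V$, and consider the occurring flags with $V_j=V$. Write
$V_i'$ for the subspace obtained by exchanging $V_i$.

(a) Choose the flag so that the first index $i$ with $f\in V_i$ is as
large as possible. If $i<j$, then $f\notin V_i'$, because
$V_i\cap V_i'=V_{i-1}$. This contradicts the choice. So $f\notin V_{j-1}$.

(b) Choose the flag to minimize $\sum_i\dim(V_i\cap\Lambda)$. Suppose that
$V_i\cap\Lambda\ne V_{i-1}\cap\Lambda$ for some $i>j$, and take the
largest such $i$. By minimality, also
$V_i'\cap\Lambda\ne V_{i-1}\cap\Lambda$. Thus $V_i=V_{i-1}+Kf$ and
$V_i'=V_{i-1}+Kf'$ with $f,f'\in\Lambda$. If $i<m$, then
$f'\in V_{i+1}\setminus V_i$, contrary to the choice of $i$. If $i=m$,
then $V_m+V_m'$ is totally isotropic of dimension $m+1$, which is
impossible.

(c) Apply (a) with $f=g(x)$. The resulting hyperplane is spanned by
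points, so its points are all the points of $V$ except $x$. Iterate.

(d) By exchange, $V$ lies in an occurring Lagrangian $L\ne\spn\sigma$. Let
$w$ be a point of $L$ that is not a point of $V$. It is close to
$\sigma-v$. It is far from $v$, since otherwise $L+\spn\sigma$ would be
totally isotropic.
\end{proof}

If $\sigma$ is a maximal face of $\Delta$ with $m$ points, its coefficient
in a simplicial cycle representing $\gamma$ depends only on $\gamma$.
Denote it by $\gamma(\sigma)$. Its sign will not matter.

\begin{lemma}\label{lem:coef}
For such a face, $\gamma(\sigma)\ne0$ if and only if $\spn\sigma$ is an
occurring Lagrangian. In that case every subset of $\sigma$ occurs.
\end{lemma}

\begin{proof}
If $\gamma(\sigma)\ne0$, then each $\sigma-v$ lies in a second simplex
$\sigma-v+w$ of the cycle, and $w$ is a witness for $v$ by maximality.
Pairing with these witnesses shows that $g(\sigma)$ is independent. So
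either condition implies that $\spn\sigma$ is a Lagrangian. By maximality
its set of points is $\sigma$, so no other face spans it. After barycentric
subdivision, each flag ending in $\spn\sigma$ thus has coefficient
$\pm\gamma(\sigma)$. Both assertions follow.
\end{proof}

\section{Regular faces}

Let $R'\subset R$ be the subalgebra generated by $z_1,\dots,z_r$. For
$f,f'\in R'$, let $B'(f,f')$ be the coefficient of $z_1\cdots z_r$ in
$ff'$. Put $h(x)=\prod_j(1+x_ja_j)$, a unit of $R'$. This is the
representation at scale $r-1$:
\[
 B'(h(x),h(y))=P_{D(x,y)},\qquad\text{where}\quad
 P_D=\sum_{J\subseteq D,\ |J|=r}\det(a_j:j\in J),
\]
and $P_D\ne0$ if and only if $|D|\ge r$. Since $(1+a_j)^2=1$,
\begin{equation}\label{eq:gh}
 g(x)=h(x)+z_0\sum_jx_jt_j(1+a_j)h(x).
\end{equation}
Distinct points have non-proportional vectors $h(x)$, as their constant
and linear terms show.

A \emph{circuit} is a set of points whose vectors $h(x)$ are minimally
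dependent. Put
\[
 \St(y,J)=\{y\}\cup\{y+e_j:j\in J\}.
\]
We have $h(y+e_j)=(1+a_j)h(y)$, and any $r$ of the $a_j$ are independent.
So $h(\St(y,J))$ is independent for $|J|\le r$. For $|J|=r+1$, Cramer's
rule gives $\sum_{j\in J}P_{J-j}a_j=0$, while
$\sum_{j\in J}P_{J-j}=P_J\ne0$. In this case $\St(y,J)$ is a circuit, and
the $a_j$ with $j\in J$ are affinely independent.

Call a face $\sigma$ \emph{regular} if $(h(x))_{x\in\sigma}$ is a basis of
$R'$. For example, an $r$-dimensional subcube is regular, because its Gram
matrix has exactly one nonzero entry in each row and column. If $\sigma$
is regular, then $\spn\sigma$ is a Lagrangian, by \eqref{eq:gh}.

Let $\sigma$ be regular, and let $(x^*)_{x\in\sigma}$ be the dual basis
with respect to $B'$. For $v,x\in\sigma$ and a linear form $\xi\in R'$, put
\[
 \mu_{vx}(\xi)=B'((1+\xi)v^*,x^*).
\]
This is the coefficient of $h(x)$ in $(1+\xi)v^*$. It is affine in $\xi$
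and symmetric in $v$ and $x$. Write $v\sim x$ if $\mu_{vx}$ is not
identically zero, and let $N(v)=\{x\in\sigma:x\sim v\}$. Since $(v^*)^2$
is a scalar, $v\notin N(v)$.

A \emph{pole} of $v$ in $\sigma$ is a point $y\in Q_n$ that is
$(r-1)$-close to $\sigma-v$. Equivalently, $h(y)$ is a multiple of $v^*$.
So $v$ has at most one pole $y$, and then $d(v,y)\ge r$. Let $[v,w]$
denote the smallest subcube containing $v$ and $w$.

\begin{lemma}\label{lem:key}
Let $\sigma$ be regular and let $v\in\sigma$.
\begin{enumerate}
\item[(a)] $\sigma$ is a maximal face of $\Delta$.
\item[(b)] If $w$ is a witness for $v$, then the unique circuit in
$\sigma+w$ is $N(v)+w$, and it lies in $[v,w]$.
\item[(c)] Every witness $w$ for $v$ has $d(v,w)\le r+2$. If equality
holds, then $d(v,x)\equiv r\pmod2$ for all $x\in N(v)$.
\item[(d)] If $v$ has more than one witness, then it has a pole $y$, and
some witness has the form $y+e_j$ with $j\notin D(v,y)$.
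\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be any point close to $\sigma-v$, and put $D=D(v,w)$. Write
$h(w)=\sum_{x\in\sigma}c_xh(x)$, with $c_x\in K_0$. By \eqref{eq:gh},
\[
 g(w)+\sum_xc_xg(x)=z_0\zeta,\qquad\text{where}\quad
 \zeta=\sum_jt_j(1+a_j)\sum_{x:\,x_j\ne w_j}c_xh(x).
\]
Pairing with $g(x')$ for $x'\in\sigma$ gives
$B'(\zeta,h(x'))=B(g(w),g(x'))$. The right side vanishes for $x'\ne v$.
For $x'=v$ it equals $\sum_{j\in D}t_jP_{D-j}$, by \eqref{eq:gh} applied
to $g(v+w)$. Hence $\zeta=\sum_{j\in D}t_jP_{D-j}\,v^*$. Comparing
coefficients of $t_j$ yields
\begin{equation}\label{eq:key}
 (1+a_j)\sum_{x:\,x_j\ne w_j}c_xh(x)=
 \begin{cases}P_{D-j}\,v^*&\text{if }j\in D,\\
 0&\text{if }j\notin D.\end{cases}
\end{equation}

(a) If $w$ is also close to $v$, the right side vanishes for every $j$.
Then $c_x=0$ for all $x\ne w$, so $w\in\sigma$.

(b) Now let $w$ be a witness, so that $P_{D-j}\ne0$ for $j\in D$. The
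equations with $j\notin D$ show that $c_x\ne0$ implies $x\in[v,w]$.
Multiplying the other equations by $1+a_j$ gives
\begin{equation}\label{eq:mu}
 \mu_{vx}(a_j)=
 \begin{cases}c_x/P_{D-j}&\text{if }x_j\ne w_j,\\
 0&\text{if }x_j=w_j\end{cases}
 \qquad(j\in D).
\end{equation}
If $c_x\ne0$, one of these values is nonzero. If $c_x=0$, then $\mu_{vx}$
vanishes at $r+1$ affinely independent points, and so vanishes
identically. Thus $c_x\ne0$ if and only if $x\in N(v)$.

(c) Suppose $|D|\ge r+2$. By (b), $N(v)$ is nonempty. Let $x\in N(v)$.
Then $E=D(x,w)$ is a nonempty proper subset of $D$. For $J\subseteq D$
with $|J|=r+2$, we have
\[
 \sum_{j\in J}P_{J-j}(1+a_j)=0.
\]
Indeed, the constant term counts each determinant twice, and the linear
term is the sum of the Cramer relations of the $(r+1)$-subsets of $J$. So
\eqref{eq:mu} gives $\sum_{j\in J\cap E}P_{J-j}/P_{D-j}=0$. Set $a_i=0$ for
$i\notin J$. Each denominator becomes $P_{J-j}\ne0$, so $|J\cap E|$ is even.

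If $|D|\ge r+3$, we can choose $J$ to contain an element of $E$ and omit
an element of $D\setminus E$. Swapping these two changes the parity of
$|J\cap E|$, a contradiction. So $|D|=r+2$, $|E|$ is even, and
$d(v,x)=|D|-|E|\equiv r$.

(d) Label two witnesses $w,w'$ so that some $j$ lies in
$D(v,w)\setminus D(v,w')$. By (b) for $w'$, every $x\in N(v)$ has
$x_j=v_j\ne w_j$. So \eqref{eq:key} reads $h(w+e_j)=P_{D-j}v^*$. Take
$y=w+e_j$.
\end{proof}

\begin{lemma}\label{lem:occ}
Let $\sigma$ be an occurring regular face. Then all its subsets occur, and
each $v\in\sigma$ has a witness. If $v$ has only one witness $w$, then
$g(\sigma-v+w)$ is independent and all subsets of $\sigma-v+w$ occur.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:key}(a) and
Lemma~\ref{lem:flags}(c),(d). If $w$ is the only witness, then
$\sigma-v+w$ occurs by Lemma~\ref{lem:flags}(d). Its vectors are
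independent, because among them only $g(w)$ pairs nontrivially with
$g(v)$. Every point close to $\sigma-v$ lies in $\sigma$ or equals $w$. So
the points of $\spn{\sigma-v+w}$ are exactly $\sigma-v+w$, and
Lemma~\ref{lem:flags}(c) applies.
\end{proof}

\section{Finding a geodesic of length three}

A \emph{zigzag in direction $k$} is a set
$\{y+e_i,\ y,\ y+e_k,\ y+e_k+e_j\}$ with $i,j,k$ distinct. Its
\emph{middle points} are $y$ and $y+e_k$.

\begin{proposition}\label{prop:zig}
Suppose that a regular face $\sigma$ occurs. If $r$ is even, suppose also
that $\sigma$ contains points of both weight parities. Then some zigzag
occurs.
\end{proposition}

\begin{proof}
Assume that no zigzag occurs. Call $v\in\sigma$ \emph{mixed} if
$d(v,x)\not\equiv r\pmod2$ for some $x\in N(v)$.

\emph{Step 1: a mixed point exists.} For $i\in\Z/2$, let $\sigma_i$ be the
set of points of $\sigma$ of parity $i$. Let $U_i$ be the span of
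$h(\sigma_i)$, and let $U_i^*$ be the span of the $x^*$ with
$x\in\sigma_i$. If no point is mixed, then
$(1+\xi)U_i^*\subseteq U_{i+r}$ for all linear forms $\xi$. Taking $\xi=0$
and counting dimensions gives $U_i^*=U_{i+r}$. Hence $U_0$ and $U_1$ are
ideals of $R'$. Both $\sigma_i$ are nonempty: by hypothesis if $r$ is
even, and because $|\sigma_0|=|\sigma_1|$ if $r$ is odd. So both ideals
contain a unit, contradicting $U_0\cap U_1=0$.

\emph{Step 2: if $v$ is mixed, then $N(v)=\St(y,D(v,y))$ for some $y$ with
$d(v,y)=r$.} By Lemma~\ref{lem:key}(c), all witnesses for $v$ are at
distance $r+1$ from it.

Suppose first that there are several. Take the pole $y$ and the witness
$w=y+e_j$ from Lemma~\ref{lem:key}(d). Then $d(v,y)=r$. Every point of
$\St(y,D(v,y))$ is close to $\sigma$, and so lies in $\sigma$. Adding $w$
gives a circuit, and the claim follows from Lemma~\ref{lem:key}(b).

Suppose now that $w$ is the only witness. Put $D=D(v,w)$ and $Z=N(v)+w$.
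All subsets of $Z$ occur by Lemma~\ref{lem:occ}, so $Z$ contains no
zigzag. Write $\sum_xc_xh(x)=0$, with $c_x\ne0$ exactly for $x\in Z$. For
$x\in Z$, pairing this relation with $h(x+e_D)$ gives
\[
 \sum_{j\in D}P_{D-j}\,c_{x+e_j}=\Bigl(\sum_{j\in D}P_{D-j}\Bigr)c_x .
\]
Let $C$ be a component of the subgraph of the hypercube graph induced on
$Z$, and give its edges in direction $j$ the weight $P_{D-j}$. Then
$\sum_jP_{D-j}$ is an eigenvalue of the weighted adjacency matrix of $C$.
It is therefore algebraic over the field generated by the edge weights.
But the $P_{D-j}$ are the $r+1$ maximal minors of a generic
$r\times(r+1)$ matrix, which are algebraically independent. So $C$ has
edges in all $r+1$ directions of $D$.

If $C$ were not a star, it would contain a path with three edges. This
path is not a zigzag, so its vertices form a square. Since $C$ is
connected and uses more than two directions, some edge of $C$ leaves the
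square in a third direction. That creates a zigzag. Hence $C=\St(y,D)$ for
some $y$. This is a circuit, so it equals $Z$. If $y=w$, all points of
$N(v)$ are at distance $r$ from $v$, and $v$ is not mixed. So $y=w+e_j$
with $j\in D$, which proves the claim.

\emph{Step 3.} Let $v$ be mixed, with $N(v)=\St(y,T)$ and $T=D(v,y)$. For
$j\in T$, the point $y+e_j\in N(v)$ is at distance $r-1$ from $v$, so it
is mixed too. Apply Step~2 to it, and use $v\in N(y+e_j)$. This gives an
index $i(j)\notin T-j$ with
\[
 \St\bigl(v+e_{i(j)},\ (T-j)\cup\{i(j)\}\bigr)=N(y+e_j)\subseteq\sigma.
\]
If all the $i(j)$ equal one index $i$, then $i\notin T$ and $\sigma$
contains the circuit $\St(v+e_i,T\cup\{i\})$, which is impossible. So
$i(j)\ne i(j')$ for some $j,j'$. Choose $l\in T\setminus\{j,j'\}$. Then
\[
 \{v+e_{i(j')},\ v,\ v+e_{i(j)},\ v+e_{i(j)}+e_l\}
\]
is a zigzag in $\sigma$. It occurs by Lemma~\ref{lem:occ}, a contradiction.
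\end{proof}

\section{From a zigzag to a subcube}

Fix a coordinate $k$, and let $\pi\colon Q_n\to Q_n$ set that coordinate
to zero. Call a face $\sigma$ \emph{$k$-regular} if $\pi$ is injective on
$\sigma$ and $S=\pi(\sigma)$ is regular. We then write
\[
 \sigma=S^\phi=\{x^\phi:x\in S\},\qquad
 x^\phi=x+\phi(x)e_k,\qquad \phi\colon S\to\F .
\]
A $k$-regular face is regular, because setting $a_k=0$ turns the
determinant of $h(\sigma)$ into that of $h(S)$. We shall often use two
immediate facts.
\begin{enumerate}
\item[(F1)] If $x,y\in S$ and $d(x,y)=r$, then $\phi(x)=\phi(y)$.
\item[(F2)] If $q$ and $q+e_k$ are both close to $x$, then $\pi q$ is
$(r-1)$-close to $\pi x$.
\end{enumerate}

Say that $y\in S$ \emph{has partner} $v$ if $v$ is the only point of $S$
at distance $r$ from $y$. Equivalently, $y$ is the pole of $v$ in $S$. The
$r$ points $y+e_j$ with $j\in D(y,v)$ are then close to $S$, so they lie
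in $S$. Call $y$ \emph{active} if it has a partner and $\phi$ is not
constant on these $r$ points.

\begin{lemma}\label{lem:unique}
Let $\sigma=S^\phi$ be $k$-regular and let $v\in S$. If all points of some
zigzag in direction $k$ are close to $\sigma-v^\phi$, then $v^\phi$ has at
most one witness in $\sigma$.
\end{lemma}

\begin{proof}
Otherwise $v^\phi$ has a pole $q$ in $\sigma$, by Lemma~\ref{lem:key}(d),
and $\pi q$ is the pole of $v$ in $S$. By (F2), the middle points of the
zigzag also project to this pole, so $q$ is one of them. The zigzag
therefore contains $q+e_k+e_j$ for some $j\ne k$. Both this point and
$q+e_j$ are close to $\sigma-v^\phi$. By (F2), $\pi q+e_j$ is a second pole
of $v$ in $S$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:start}
If a zigzag in direction $k$ occurs, then so does a $k$-regular face with
an active point.
\end{lemma}

\begin{proof}
The subspace $\Lambda=u_kR$ is totally isotropic. It is the kernel of the
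homomorphism $R\to R'$ that fixes $R'$ and sends $z_0$ to $a_k/t_k$. For
$j\ne k$, this map sends $u_j$ to $a_j+t_ja_k/t_k$, and the coefficients
of these forms are algebraically independent. So the rank of any family of
vectors $g(x)$ modulo $\Lambda$ equals the rank of the family $h(\pi x)$.

Let $W=\{y+e_i,y,y+e_k,y+e_k+e_j\}$ occur. Its rank modulo $\Lambda$ is
three. Hence $\spn W\cap\Lambda$ is spanned by
$f=g(y)+g(y+e_k)=u_kg(y)\ne0$. Apply parts (b), (a) and (b) of
Lemma~\ref{lem:flags} in turn. We obtain
\begin{itemize}
\item an occurring Lagrangian $L'\supseteq\spn W$ with $L'\cap\Lambda=Kf$,
\item an occurring hyperplane $H$ of $L'$ with $H\cap\Lambda=0$, and
\item an occurring Lagrangian $L\supset H$ with $L\cap\Lambda=0$.
\end{itemize}
Choose points that give a basis of $H$, and one more that completes a basis
of $L$. They form a $k$-regular face $\sigma=S^\phi$ with $L=\spn\sigma$
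and $H=\spn{\sigma-v^\phi}$.

Since $L'$ is totally isotropic, each point of $W$ is close to
$\sigma-v^\phi$. So it lies in $\sigma$ or is a witness for $v^\phi$. There
is at most one witness, by Lemma~\ref{lem:unique}, and the two middle
points cannot both lie in $\sigma$. So one middle point is the witness,
and the other three points of $W$ lie in $\sigma$. By (F2), $\pi y\in S$
has partner $v$. The points $\pi y+e_i$ and $\pi y+e_j$ lie in $S$, so
$i,j\in D(\pi y,v)$. They have different values of $\phi$, so $\pi y$ is
active.
\end{proof}

\begin{lemma}\label{lem:flip}
Let $\sigma=S^\phi$ be an occurring $k$-regular face. Let $y$ be active,
with partner $v$, and put $T=D(y,v)$. Obtain $\phi'$ by changing $\phi$ at
$y$ and $v$. Then:
\begin{enumerate}
\item[(a)] $S^{\phi'}$ is an occurring face, and $v$ is active with
partner $y$.
\item[(b)] For each $j\in T$, the points $y+e_j$ and $v+e_j$ are partners
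of each other.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The point $w=y^\phi+e_k$ is close to $\sigma-v^\phi$, and it is far
from $v^\phi$ by (F1). Choose $i,j\in T$ with
$\phi(y+e_i)\ne\phi(y+e_j)$. The points $(y+e_i)^\phi$, $y$, $y+e_k$ and
$(y+e_j)^\phi$ form a zigzag, so $w$ is the only witness for $v^\phi$ by
Lemma~\ref{lem:unique}. Put $\tau=\sigma-v^\phi+w$. By
Lemmas~\ref{lem:occ} and~\ref{lem:flags}(d), there is a witness $p$ for
$y^\phi$ in $\tau$ such that $\tau-y^\phi+p$ occurs.

As $p$ is close to $w$ and far from $y^\phi$, we have $d(\pi p,y)=r$ and
$p_k=w_k$. Also $\pi p$ is close to $S-v$. In the regular face $S$ we have
$y\in N(v)$, because $v^*$ is a nonzero multiple of $h(y)$. If $\pi p$ were
a witness for $v$ in $S$, Lemma~\ref{lem:key}(b) would give
$y\in[v,\pi p]$. Then $d(v,\pi p)=2r>r+2$, contradicting
Lemma~\ref{lem:key}(c). So $\pi p\in S$, and hence $\pi p=v$.

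Thus $p=v^\phi+e_k$ and $\tau-y^\phi+p=S^{\phi'}$. By (F2), $v$ is
$(r-1)$-close to $S-y$, so it has partner $y$. It is active because
$\phi(v+e_j)=\phi(y+e_j)$ for $j\in T$, by (F1).

(b) By (a), the roles of $y$ and $v$ are symmetric. So it suffices to show
that $v+e_j$ is the pole of $x=y+e_j$ in $S$.

Suppose that $x$ has no pole in $S$. By Lemma~\ref{lem:occ}, $x^\phi$ has a
witness $w$ in $S^\phi$ and a witness $w'$ in $S^{\phi'}$. The point
$\pi w$ is close to $S-x$. If it lay in $S$, then $w+e_k\in S^\phi$, and
(F2) would make $\pi w$ a pole of $x$. So $\pi w$ is a witness for $x$ in
$S$, and likewise so is $\pi w'$. By Lemma~\ref{lem:key}(d), they are the
same point $q$.

Since $q$ is close to $y$ and far from $x$, we have $d(q,y)=r$,
$d(q,x)=r+1$ and $j\in D(x,q)$. It follows that $w_k=\phi(y)$ and
$w'_k=\phi'(y)$, so $w'=w+e_k$. By (F2),
\[
 q\text{ is $(r-1)$-close to }S\setminus\{x,y,v\}.
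\]
In the basis $h(S)$, the coefficient of $h(v)$ in $h(q)$ is
$B'(h(q),v^*)$. This is a nonzero multiple of $B'(h(q),h(y))\ne0$. So
$v\in[x,q]$ by Lemma~\ref{lem:key}(b), that is, $T-j\subseteq D(x,q)$.
Hence $D(x,q)=T\cup\{i\}$ for some $i\notin T$, and $q=v+e_j+e_i$.

Let $l\in T-j$. The distances from $q+e_l$ to $x$, $y$ and $v$ are $r$,
$r-1$ and $3$. So $q+e_l$ is close to $S$, and it lies in $S$. It is at
distance $r$ from both $x$ and $y+e_l$, so (F1) gives
$\phi(y+e_l)=\phi(x)$. This holds for every $l\in T-j$, contradicting the
assumption that $y$ is active.

Therefore $x$ has a pole $q$ in $S$. From $d(q,x)\ge r$ and
$d(q,y)\le r-1$ we get $d(q,x)=r$ and $j\in D(q,x)$. Then $q+e_j$ is close
to $S$, so it lies in $S$. It is at distance $r$ from $y$, so $q+e_j=v$.
\end{proof}

The \emph{folded $r$-cube} $\Phi$ is the $r$-cube graph with antipodal
vertices identified. It is $3$-connected: it is $K_4$ for $r=3$, and it
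has a spanning $(r-1)$-cube for $r\ge4$. Given a function
$\psi\colon V(\Phi)\to\F$, call a vertex active if $\psi$ is not constant
on its neighbours. A \emph{move} changes $\psi$ at one active vertex. Moves
are reversible.

\begin{lemma}\label{lem:game}
Any two functions on $\Phi$ that each have an active vertex are connected
by moves.
\end{lemma}

\begin{proof}
A \emph{diagonal} is a pair of distinct vertices with a common neighbour.
A function has an active vertex exactly when it is nonconstant on some
diagonal.

Fix a diagonal $E$ and distinct values on its two vertices. We claim that
all functions with these values are connected. Call $x\notin E$
\emph{free} if each such function is connected to its modification at $x$
alone. A common neighbour of $E$ is free. If $b$ is free and $x\notin E$ is
adjacent to $b$, then $x$ is free: change $b$ if necessary to make $x$
active, change $x$, and then restore $b$. Since $\Phi-E$ is connected, all
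its vertices are free. This proves the claim.

Now let $\psi$ and $\psi'$ be nonconstant on diagonals $E$ and $E'$. If
these are disjoint, pass through a function that agrees with $\psi$ on $E$
and with $\psi'$ on $E'$. Otherwise let $E''$ consist of two common
neighbours of $E$. It is a diagonal disjoint from $E$, and
$|E''\cap E'|\le1$. Choose distinct values on $E''$ that agree with $\psi'$
on $E''\cap E'$, and apply the claim to $E$, $E''$ and $E'$ in turn.
\end{proof}

Let $Q$ be an $(r+1)$-dimensional subcube, with set of varying coordinates
$D$. A \emph{parity face} of $Q$ is a set
\[
 F_{J,c}=\Bigl\{x\in Q:\sum_{j\in J}x_j=c\Bigr\},\qquad
 J\subseteq D,\quad|J|\text{ odd},\quad3\le|J|\le r,\quad c\in\F .
\]
It contains no antipodal pair, so it is a face. For each $k\in J$ it is
$k$-regular: it equals $S^\psi$, where $S=\pi(Q)$ and
$\psi(x)=c+\sum_{j\in J-k}x_j$. All points of $S$ are active, because $J-k$
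is a nonempty proper subset of $D-k$. In particular, parity faces are
maximal faces of $\Delta$ with $m$ points.

\begin{proposition}\label{prop:cube}
If a zigzag occurs, then there is an $(r+1)$-dimensional subcube all of
whose parity faces occur.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:start} gives an occurring $k$-regular face $S^\phi$ and an
active point $y$, with partner $y+e_T$ say. Let $S_0$ be the set of
$x\in S$ that have partner $x+e_T$ and are active in some occurring face
$S^\psi$. Let $x\in S_0$ and $j\in T$. By Lemma~\ref{lem:flip}, the point
$x+e_j$ has partner $x+e_j+e_T$, and changing $\psi$ at $x$ and $x+e_T$
gives an occurring face. Since $r\ge3$, this change affects exactly one of
the points $x+e_j+e_l$ with $l\in T$. So $x+e_j$ is active before or after
the change, and $x+e_j\in S_0$. Thus $S$ contains the subcube $[y,y+e_T]$.
Both have $m$ points, so they are equal.

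Let $Q=[y,y+e_T+e_k]$. The faces $S^\psi$ correspond to the functions on
the folded cube obtained from $S$. By Lemma~\ref{lem:flip}(a), moves
preserve occurrence. By Lemma~\ref{lem:game}, every $S^\psi$ with an active
point occurs. In particular, $F_{J,c}$ occurs whenever $k\in J$.

Given $k'\in T$, choose a three-element set $J$ containing $k$ and $k'$.
Then $F_{J,0}$ is an occurring $k'$-regular face in $Q$ with an active
point. The previous paragraph, with $k'$ in place of $k$, shows that every
$F_{J',c}$ with $k'\in J'$ occurs.
\end{proof}

\section{Proof of Theorem~\ref{thmB}}

For odd $r$, a block is obtained by fixing all but $r+1$ coordinates. For
even $r$, introduce the extra coordinate $x_0=x_1+\dots+x_n$. A block is
then obtained by fixing all but $r+2$ of $x_0,\dots,x_n$, and it is a
subcube exactly when $x_0$ is not fixed. In both cases we call the unfixed
coordinates \emph{free}. The number of blocks is $b(n,r)$.

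For even $r$, two points are close if and only if they differ in at most
$r$ of the $n+1$ coordinates. So permutations of $x_0,\dots,x_n$ are
automorphisms of $\Delta$, and they permute the blocks.

For each block $Q$, choose three distinct free coordinates $i,j,l\ne0$,
and put
\[
 \sigma_Q^c=\{x\in Q:x_i+x_j+x_l=c\}\qquad(c\in\F).
\]
If $Q$ is a subcube, these are parity faces. Otherwise they become parity
faces when $x_0$ is swapped with a fourth free coordinate. So they are
maximal faces with $m$ points. Every free coordinate of $Q$ is nonconstant
on $\sigma_Q^c$, so $\sigma_Q^c$ lies in no other block. Therefore
\begin{equation}\label{eq:dual}
 [Q](\sigma_Q^c)=\pm1,\qquad[Q'](\sigma_Q^c)=0\quad\text{for }Q'\ne Q.
\end{equation}

We claim that every nonzero $\gamma\in H_{m-1}(\Delta;G)$ has
$\gamma(\sigma_Q^0)\ne0$ for some block $Q$. Apply
Lemma~\ref{lem:flags}(b) with $V=0$ and $\Lambda=z_0R$. We get an occurring
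Lagrangian that meets $z_0R$ trivially. By \eqref{eq:gh}, any set of its
points that gives a basis is a regular face $\sigma$.

Suppose that $r$ is even and $x_0$ is constant on $\sigma$. Let $\alpha$
swap $x_0$ with a coordinate that is nonconstant on $\sigma$. By
Lemma~\ref{lem:coef}, $\gamma(\sigma)\ne0$, and hence
$(\alpha\gamma)(\alpha\sigma)\ne0$. By the same lemma, some pair
$\{x,x'\}\subset\alpha\sigma$ of opposite parities occurs for
$\alpha\gamma$. Its span meets $z_0R$ trivially, since $h(x)$ and $h(x')$
are independent. Lemma~\ref{lem:flags}(b) then gives a regular face that
contains $x$ and $x'$ and occurs for $\alpha\gamma$. In all other cases,
let $\alpha$ be the identity.

Propositions~\ref{prop:zig} and~\ref{prop:cube} now apply to
$\alpha\gamma$. With Lemma~\ref{lem:coef}, they give a subcube $Q'$ such
that $\alpha\gamma$ has a nonzero coefficient on every parity face of $Q'$.
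Let $Q=\alpha^{-1}Q'$. The face $\alpha\sigma_Q^0$ is cut out of $Q'$ by a
sum of three free coordinates. If none of them is $x_0$, it is a parity
face with $|J|=3$. If one is $x_0$, then $r\ge4$ is even, and it is a
parity face with $|J|=r-1$. In both cases $\gamma(\sigma_Q^0)\ne0$, as
claimed.

So the homomorphism $\gamma\mapsto(\gamma(\sigma_Q^0))_Q$ is injective.
Together with \eqref{eq:dual}, this proves the theorem for $Y=Q_n$.

Finally, suppose that $\gamma=\sum_Q\lambda_Q[Q]$ comes from $\VR(Y;r)$. If
$\lambda_Q\ne0$, then by \eqref{eq:dual} both $\sigma_Q^0$ and $\sigma_Q^1$
appear in every cycle representing $\gamma$. Hence
$Q=\sigma_Q^0\cup\sigma_Q^1\subseteq Y$. By \eqref{eq:inj}, the theorem
follows for $Y$. \qed

\section{Co-chordal covers do not suffice}\label{sec:cochord}

Let $H_{n,r}$ be the graph of far pairs in $Q_n$. Selvaraja \cite{Se}
bounds $\coll(\VR(Q_n;r))$ by the least number
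$\operatorname{cochord}(H_{n,r})$ of subgraphs with chordal complement that
cover its edges, and asks whether this number can equal $2^r$ for
$n\ge r+3$. For large $n$ it cannot.

\begin{proposition}
For fixed $r\ge2$, $\operatorname{cochord}(H_{n,r})\to\infty$ as
$n\to\infty$.
\end{proposition}

\begin{proof}
Put $s=\lfloor r/2\rfloor-1$, and let $n\ge N+s\binom N2$. Represent each
pair $ij\subseteq[N]$ by $e_i+e_j$ plus $s$ further unit vectors used by no
other pair. Distinct intersecting pairs are then at distance $2s+2\le r$,
and disjoint pairs are at distance $2s+4>r$.

Suppose that $c$ co-chordal subgraphs cover $H_{n,r}$. Colour each
quadruple $i<j<k<l$ by recording which subgraphs contain each of the edges
$ij|kl$, $ik|jl$ and $il|jk$. If $N$ is large in terms of $c$, Ramsey's
theorem gives a homogeneous set of size eight, say $[8]$. Take a subgraph
containing $13|24$. If it contains $12|34$ or $14|23$, that edge and
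$13|24$ form an induced matching in it. Otherwise, by homogeneity, $13|24$
and $57|68$ do. In both cases its complement has an induced four-cycle, a
contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AA} M. Adamaszek and H. Adams, \emph{On Vietoris--Rips complexes
of hypercube graphs}, J. Appl. Comput. Topol. 6 (2022), 177--192.
\bibitem{AV} H. Adams and \v Z. Virk, \emph{Lower bounds on the homology of
Vietoris--Rips complexes of hypercube graphs}, arXiv:2309.06222.
\bibitem{AJS} N. Alon, Z. Jin and B. Sudakov, \emph{The Helly number of
Hamming balls and related problems}, arXiv:2405.10275.
\bibitem{BEG} M. Bendersky, S. Elia and J. Grbi\'c, \emph{Cohomological
properties of the Vietoris--Rips complex of a hypercube graph},
arXiv:2605.00705.
\bibitem{BC} T. B{\i}y{\i}ko\u{g}lu and Y. Civan, \emph{Bounding the
collapsibility number of simplicial complexes and graphs},
arXiv:2201.13046.
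\bibitem{Fe} Z. Feng, \emph{Homotopy types of Vietoris--Rips complexes of
hypercube graphs}, arXiv:2305.07084.
\bibitem{Fo} R. Forman, \emph{Morse theory for cell complexes}, Adv. Math.
134 (1998), 90--145.
\bibitem{GMW} F. Galetto, J. Monta\~no and Z. Wellner, \emph{Homology of
Vietoris--Rips complexes of hypercube graphs via group actions},
arXiv:2606.20784.
\bibitem{GZ} Gao and Zhao, preprint on the skew Hamming set-pair problem,
Theorem~2.2, as quoted in \cite{Se}.
\bibitem{Le} A. Lew, \emph{Collapsibility of simplicial complexes of
hypergraphs}, arXiv:1810.11802 (numbering as in the arXiv version).
\bibitem{Qu} D. Quillen, \emph{Homotopy properties of the poset of
nontrivial $p$-subgroups of a group}, Adv. Math. 28 (1978), 101--128.
\bibitem{Se} S. Selvaraja, \emph{Collapsibility of Vietoris--Rips complexes
of hypercube graphs in codimension two}, arXiv:2611.20820.
\bibitem{Sh} S. Shukla, \emph{On Vietoris--Rips complexes (with scale 3) of
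hypercube graphs}, arXiv:2202.02756.
\bibitem{We} G. Wegner, \emph{$d$-collapsing and nerves of families of
convex sets}, Arch. Math. 26 (1975), 317--321.
\end{thebibliography}
\end{document}
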